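# Differentiating a supremum by exchanging two suprema

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cárcamo, Cuevas and Rodríguez proved that the supremum, infimum, amplitude and supremum norm are Hadamard directionally differentiable on the bounded functions over an arbitrary set or measure space. They deduced a limit theorem for plug-in estimators. We prove both results from an exact formula for $\sup(f+h)-\sup f$, obtained by exchanging two suprema. The proof selects no near-maximizing points and treats ordinary and essential suprema together. It uses neither a Gâteaux-to-Hadamard theorem nor the functional delta method.

## 1. The theorems

Let $(X,\mathcal A,\mu)$ be a measure space with $\mu(X)>0$, and let $L^\infty$ be the space of real, essentially bounded, measurable functions on it, with its usual norm $\|\cdot\|$. Suprema and infima over subsets of $X$ are essential ones. We do not assume that $\mu$ is $\sigma$-finite. In particular, counting measure on all subsets of an arbitrary nonempty set gives $\ell^\infty(X)$ with ordinary suprema.

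The four functionals are
$$
\sigma(f)=\sup_X f,\qquad \iota(f)=\inf_X f,\qquad \alpha(f)=\sigma(f)-\iota(f),\qquad \delta(f)=\|f\|.
$$
Throughout, $\phi$ is one of them and $f\in L^\infty$ is fixed, with $f\neq0$ if $\phi=\delta$. For $\varepsilon>0$ put
$$
A_\varepsilon(f)=\{f\ge\sigma(f)-\varepsilon\},\qquad B_\varepsilon(f)=\{f\le\iota(f)+\varepsilon\},
$$
and
$$
\sigma_\varepsilon(g)=\sup_{A_\varepsilon(f)}g,\qquad
\iota_\varepsilon(g)=\inf_{B_\varepsilon(f)}g,\qquad
\alpha_\varepsilon=\sigma_\varepsilon-\iota_\varepsilon,\qquad
\delta_\varepsilon(g)=\sup_{A_\varepsilon(|f|)}g\operatorname{sgn}f .
$$
The sets have positive measure and shrink as $\varepsilon\downarrow0$. So $\phi_\varepsilon(g)$ is bounded and monotone in $\varepsilon$, and the limit
$$
\phi_0(g)=\lim_{\varepsilon\downarrow0}\phi_\varepsilon(g)
$$
exists. Each $\phi_\varepsilon$ is positively homogeneous and $2$-Lipschitz, and hence so is $\phi_0$.

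The following is the main theorem of [1], where it is Theorem 2.1.

**Theorem 1.** *The map $\phi$ is Hadamard directionally differentiable at $f$, with derivative $\phi_0$. That is, whenever $t_n\downarrow0$ and $g_n\to g$ in $L^\infty$,*
$$
\frac{\phi(f+t_ng_n)-\phi(f)}{t_n}\longrightarrow\phi_0(g).
$$

We also prove its statistical form, Theorem 2.2 of [1], on which the applications in that paper rest. Weak convergence $Z_n\rightsquigarrow Z$ is meant in the sense of Hoffmann-Jørgensen. The limit $Z$ is Borel measurable, the maps $Z_n$ need not be, and $\mathrm E^*H(Z_n)\to\mathrm EH(Z)$ for every bounded continuous real function $H$. Here $\mathrm E^*$ is outer expectation.

**Theorem 2.** *Let $Q_n$ be maps from probability spaces into $L^\infty$, let $r_n\to\infty$, and suppose that $Z_n=r_n(Q_n-f)\rightsquigarrow Z$. Put $D_n=r_n(\phi(Q_n)-\phi(f))$. Then*
$$
D_n-\phi_0(Z_n)\to0\ \text{ in outer probability},\qquad D_n\rightsquigarrow\phi_0(Z).
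$$

## 2. Earlier work and what is new

Derivatives of maxima over compact sets go back to Danskin [2]. Raghavachari [3] obtained limit laws of the type in Theorem 2 for Kolmogorov–Smirnov statistics, by localizing near the extremal set. Fang and Santos [4] treat the supremum of continuous functions on a compact metric space.

On an arbitrary set, Theorem 1 for the infimum is due to Römisch [5, Proposition 1], following a communication of Lachout. Cárcamo, Cuevas and Rodríguez [1] give a proof that they describe as slightly different from his. They add the norm, and they state the measure-space case but omit its proof. The infimum case also appears in [6, Theorem 3.1] and is used in [7].

Firpo, Galvao and Parker [8, Lemma A.1] extend the result to maximin values. Katzourakis [9] proves a more general Danskin theorem for essential suprema of nonlinear families, together with estimates for difference quotients. Like [1], both papers obtain the Gâteaux derivative first and then use a Lipschitz condition to get the Hadamard derivative.

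The simplest earlier proof I know that covers all four functionals is the one in [1]. There, Theorem 2 is deduced from the directional delta method of Shapiro [11] and Dümbgen [12].

**What is new here is the proof.** We compute the increment $\sigma(f+h)-\sigma(f)$ exactly, in terms of the bounded monotone function $\varepsilon\mapsto\sigma_\varepsilon(h)$. The formula shows that the increment lies between $\sigma_0(h)$ and $\sigma_\varepsilon(h)$ for all $h$ in a ball. Both theorems follow directly from this bound.

The formula is of a classical type, and I claim no priority for it as an identity. It is the layer-cake formula with suprema in place of integrals, as in Shilkret's maxitive integral [13]. It also parallels the recovery of a convex function from its $\varepsilon$-subdifferentials [14, Chapter XI]. The doubling of $X$ used below for the norm is a standard device in uniform approximation.

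## 3. Proof of Theorem 1

**Lemma.** *For every $h\in L^\infty$, with $\rho$ ranging over the positive rationals,*
$$
\sigma(f+h)-\sigma(f)=\sup_{\rho}\,\bigl(\sigma_\rho(h)-\rho\bigr).\tag{1}
$$

*Proof.* By the definition of $A_\rho(f)$, we have $f(x)-\sigma(f)=\sup\{-\rho: x\in A_\rho(f)\}$ wherever $f(x)\le\sigma(f)$, hence almost everywhere. Therefore
$$
\sigma(f+h)-\sigma(f)
=\sup_{x\in X}\ \sup_{\rho:\,x\in A_\rho(f)}\bigl(h(x)-\rho\bigr)
=\sup_{\rho}\ \sup_{x\in A_\rho(f)}\bigl(h(x)-\rho\bigr).
$$
The exchange is valid because a countable union of null sets is null. ∎

Suppose that $2\|h\|\le\varepsilon$. The terms on the right of (1) tend to $\sigma_0(h)$ as $\rho\downarrow0$, and none of them exceeds $\sigma_\varepsilon(h)$. For $\rho\le\varepsilon$ this is monotonicity, and for $\rho>\varepsilon$ it holds because $\sigma_\rho(h)-\sigma_\varepsilon(h)\le2\|h\|<\rho$. So, for $\phi=\sigma$,
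$$
\phi(f+h)-\phi(f)\ \text{ lies between }\ \phi_0(h)\ \text{ and }\ \phi_\varepsilon(h)\quad\text{whenever }2\|h\|\le\varepsilon.\tag{2}
$$

The other three functionals satisfy (2) by substitution.

- **Infimum.** Apply the case of $\sigma$ to $-f$ and $-h$, noting that $A_\varepsilon(-f)=B_\varepsilon(f)$. This gives $\iota_\varepsilon(h)\le\iota(f+h)-\iota(f)\le\iota_0(h)$.

- **Amplitude.** Subtracting gives $\alpha_0(h)\le\alpha(f+h)-\alpha(f)\le\alpha_\varepsilon(h)$.

- **Norm.** In this case we always take $\varepsilon<\|f\|$. On two copies of the measure space, $X\times\{-1,1\}$, put $\hat g(x,s)=s\,g(x)$, so that $\delta(g)=\sigma(\hat g)$. Since $\|f\|-\varepsilon>0$,
$$
A_\varepsilon(\hat f)=\{(x,\operatorname{sgn}f(x)):x\in A_\varepsilon(|f|)\}.
$$
Thus (2) for $\sigma,\hat f,\hat h$ is exactly (2) for $\delta,f,h$.

Now fix $\varepsilon$ and take $h=t_ng_n$ in (2). For large $n$, the quotient in Theorem 1 lies between $\phi_0(g_n)$ and $\phi_\varepsilon(g_n)$. These converge to $\phi_0(g)$ and $\phi_\varepsilon(g)$. Letting $\varepsilon\downarrow0$ proves Theorem 1. ∎

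## 4. Proof of Theorem 2

The functions
$$
H_\varepsilon(z)=\min\bigl\{1,\ |\phi_\varepsilon(z)-\phi_0(z)|+\varepsilon\|z\|\bigr\}
$$
are continuous, take values in $[0,1]$, and tend to $0$ pointwise as $\varepsilon\downarrow0$. Once $r_n\ge2/\varepsilon^2$, we have
$$
\min\{1,|D_n-\phi_0(Z_n)|\}\le H_\varepsilon(Z_n).
$$
Indeed, if $\varepsilon\|Z_n\|\ge1$, the right side is $1$. Otherwise $h=Z_n/r_n$ satisfies $2\|h\|\le\varepsilon$, and (2) gives $|D_n-\phi_0(Z_n)|\le|\phi_\varepsilon(Z_n)-\phi_0(Z_n)|$.

By the definition of weak convergence,
$$
\limsup_{n\to\infty}\mathrm E^*\min\{1,|D_n-\phi_0(Z_n)|\}\le\mathrm EH_\varepsilon(Z).
$$
The right side tends to $0$ as $\varepsilon\downarrow0$, by bounded convergence. This proves the first assertion.

Since $\phi_0$ is continuous, $\phi_0(Z_n)\rightsquigarrow\phi_0(Z)$. The second assertion now follows from Slutsky's lemma [15, Theorem 18.10]: if $U_n\rightsquigarrow U$ and $V_n-U_n\to0$ in outer probability, then $V_n\rightsquigarrow U$. ∎

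## 5. Comparison with the earlier proof

Sections 3 and 4 contain the whole argument. The proof of Theorem 1 cites no result. The proof of Theorem 2 uses only bounded convergence and Slutsky's lemma on the real line, and needs no tightness or separability of $Z$.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Derivative of the supremum | Asymptotic localization for the upper bound; a sequence of points nearly maximizing $f$, and $g$ on shrinking level sets, for the lower bound | Both bounds are read from (1) |
| Varying directions $g_n$ | Gâteaux-to-Hadamard theorem [10, Proposition 3.5] | No separate step, since (2) holds on a ball |
| Norm | A second localization, with an estimate controlling the sign | Substitution into (2) |
| Essential suprema | Left to the reader | The same proof |
| Limit law and expansion | Directional delta method, resting on the extended continuous mapping theorem | The definition of weak convergence, applied to $H_\varepsilon$ |

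The argument in [1] for the supremum is already elementary, and the two proofs share one fact: levels far below $\sup f$ cannot affect a small perturbation (see also [7, Theorem 4.1]). After (1), this fact is just the boundedness of the function $\rho\mapsto\sigma_\rho(h)$.

The shorter proof also yields more, because (1) gives the error term exactly. For every $t>0$,
$$
\frac{\sigma(f+tg)-\sigma(f)}{t}-\sigma_0(g)=\sup_\rho\Bigl(\sigma_\rho(g)-\sigma_0(g)-\frac{\rho}{t}\Bigr).
$$
For example, if $\sigma_\rho(g)-\sigma_0(g)\le C\sqrt\rho$ for all $\rho$, the error lies in $[0,C^2t/4]$. The upper value is attained for $f(x)=-x^2$ and $g(x)=x$ on $[-1,1]$, with $C=1$ and $t\le2$.

## References

1. J. Cárcamo, A. Cuevas and L.-A. Rodríguez, Directional differentiability for supremum-type functionals: statistical applications, *Bernoulli* 26 (2020), 2143–2175. arXiv:1902.01136.
2. J. M. Danskin, The theory of max-min, with applications, *SIAM J. Appl. Math.* 14 (1966), 641–664.
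3. M. Raghavachari, Limiting distributions of Kolmogorov–Smirnov type statistics under the alternative, *Ann. Statist.* 1 (1973), 67–73.
4. Z. Fang and A. Santos, Inference on directionally differentiable functions, *Rev. Econ. Stud.* 86 (2019), 377–412.
5. W. Römisch, Delta method, infinite dimensional, in *Encyclopedia of Statistical Sciences*, 2nd ed., Wiley, 2006.
6. J. Westerhout, T. Nguyen, X. Guo and H. D. Nguyen, On the asymptotic distribution of the minimum empirical risk, *Proc. 41st ICML*, PMLR 235 (2024), 52869–52902.
7. H. D. Nguyen, J. Westerhout and X. Guo, On rates of convergence for sample average approximations without smoothness, arXiv:2604.25153 (2026).
8. S. Firpo, A. F. Galvao and T. Parker, Uniform inference for value functions, arXiv:1911.10215.
9. N. Katzourakis, Semi-differentiability of generalised $L^\infty$ envelopes with applications to supremal functionals, arXiv:2609.27918 (2026).
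10. A. Shapiro, On concepts of directional differentiability, *J. Optim. Theory Appl.* 66 (1990), 477–487.
11. A. Shapiro, Asymptotic analysis of stochastic programs, *Ann. Oper. Res.* 30 (1991), 169–186.
12. L. Dümbgen, On nondifferentiable functions and the bootstrap, *Probab. Theory Related Fields* 95 (1993), 125–140.
13. N. Shilkret, Maxitive measure and integration, *Indag. Math.* 33 (1971), 109–116.
14. J.-B. Hiriart-Urruty and C. Lemaréchal, *Convex Analysis and Minimization Algorithms II*, Springer, 1993.
15. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
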